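\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Largest character degrees]{Estimating the largest character degree of a finite classical group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} We find an asymptotic formula for the largest irreducible character degree of a finite simple classical group, with no restriction on the rank, the size of the field or the characteristic. Over a fixed field, and in dimension $N$, this degree is asymptotic to the Steinberg degree multiplied by an explicit constant times $\log N$ for the linear groups, and by an explicit constant times $\sqrt{\log N}$ for the unitary, symplectic and orthogonal groups. This closes the gap between the bounds of Larsen, Malle and Tiep. We also find the order of magnitude of the largest degree in every cross characteristic.
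\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a finite simple group, and let $b(S)$ be the largest degree of an irreducible complex character of $S$. For the alternating groups, the size of $b(S)$ is the subject of well known work of Logan and Shepp \cite{LS} and of Vershik and Kerov \cite{VK}. For a group of Lie type over a field of order $q$ and characteristic $p$, the natural point of comparison is the Steinberg character, whose degree is $|S|_p$. Seitz \cite{Se} treated the case where $q$ is large in terms of the rank. In particular $b(S)/|S|_p$ tends to $1$ if the rank is bounded and $q$ grows, and this takes care of the exceptional groups.

Classical groups of large dimension $N$ over small fields behave differently. Larsen, Malle and Tiep \cite{LMT} discovered that $b(S)/|S|_p$ is then unbounded, and placed it between two powers of $\log_q N$. The exponent in their upper bound is $2.54$ for the linear groups and $1.27$ for the other families, and in each case the exponent in their lower bound is less than half of this. As far as we know, the order of magnitude of $b(S)$ has remained open.

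Here we settle this problem by giving an asymptotic formula for $b(S)$. The formula is uniform: it holds along any sequence of simple classical groups whose orders tend to infinity.

Some notation is needed. Let $N$ be the dimension of the natural module for $S$. Put $Q=q^2$ if $S$ is unitary and $Q=q$ otherwise. Put $w=1$ if $S$ is linear and $w=2$ otherwise. Define
\[ A_m(y)=\prod_{i=1}^m (1-y^{-i}), \quad A(y)=\prod_{i \geq 1}(1-y^{-i}), \quad L(x)=\sum_{d \geq 1} \frac{1}{d} \min\left(1,\frac{x}{Q^d}\right). \]

If $S$ is linear, let $\mathcal{P}$ be the set of monic irreducible polynomials over $F_Q$ with nonzero constant term. Otherwise let $\mathcal{P}$ be the set of unordered pairs $\{\phi,\phi^*\}$ of such polynomials with $\phi \neq \phi^*$. Here the roots of $\phi^*$ are obtained from those of $\phi$ by $\alpha \mapsto \alpha^{-q}$ in the unitary case and by $\alpha \mapsto \alpha^{-1}$ in the symplectic and orthogonal cases. The degree of a pair means the degree of $\phi$. Let $n_d$ be the number of members of $\mathcal{P}$ of degree $d$ (closed formulas are in \cite{FNP}), and put
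\[ \kappa = \prod_{d \geq 1} \exp\left(-\frac{1}{wd}\right) A(Q^d)^{-n_d}. \]
We shall see that this product converges, that it tends to $1$ as $q \rightarrow \infty$, and that it equals $1$ for the linear groups.

Our main result combines Theorems \ref{linear}, \ref{spodd}, \ref{speven}, \ref{oodd} and \ref{oeven}.

\begin{thm} \label{main} Let $S$ be a finite simple classical group. As $|S| \rightarrow \infty$,
\[ b(S) \sim c \, \kappa \, \exp(L(N)/w) \, |S|_p, \]
where $c$ is as follows.
\begin{enumerate}
\item If $S=PSL(N,q)$, then $c=A(q)$.
\item If $S=PSU(N,q)$, then $c=A(-q)$.
\item If $S=PSp(N,q)$, then $c=1$.
\item If $S=\Omega(N,q)$ with $N$ and $q$ odd, then $c=1/A(q^2)$.
\item If $S=P\Omega^{\pm}(N,q)$ with $N$ even, then $c=A(q^2)/(1-1/q)$.
\end{enumerate}
\end{thm}

We record three consequences. Euler's constant is denoted by $\gamma$.

\begin{cor} \label{cormain} Let $S$ be a finite simple classical group.
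\begin{enumerate}
\item The ratio $b(S)/|S|_p$ lies between two absolute positive constants times $(1+\log_q N)^{1/w}$.
\item If $q$ is fixed and $N \rightarrow \infty$, then $b(S) \sim c \, \kappa \, (e^{\gamma} \log_Q N)^{1/w} |S|_p$. In particular,
\[ b(PSL(N,q)) \sim e^{\gamma} \prod_{i \geq 1}(1-q^{-i}) \cdot q^{N(N-1)/2} \log_q N. \]
\item Along a sequence with $|S| \rightarrow \infty$, one has $b(S) \sim |S|_p$ if and only if $N/Q \rightarrow 0$.
\end{enumerate}
\end{cor}

For a prime $\ell \neq p$, let $b_{\ell}(S)$ be the largest degree of an irreducible $\ell$-Brauer character of $S$. A lower bound of the order of $|S|_p$ is given in \cite{LMT}. The Brauer characters of these groups are not known in general, but we can still find $b_{\ell}(S)$ to within a bounded factor. We write $m_{\ell}$ for the $\ell$-part of an integer $m$.

\begin{thm} \label{modular} There are absolute constants $N_0$ and $C$ such that, for every finite simple classical group $S$ with $N \geq N_0$ and every prime $\ell \neq p$,
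\[ \left| \log \frac{b_{\ell}(S)}{|S|_p} - \frac{1}{w} \sum_{1 \leq d \leq \log_Q N} \frac{1}{d \, (Q^d-1)_{\ell}} \right| \leq C. \]
\end{thm}

For fixed $q$ and $\ell$, it follows that $b_{\ell}(S)/|S|_p$ grows like a positive rational power of $\log N$, smaller than the power in characteristic $0$. For example, the exponent is $5/8$ for $SL(N,2)$ in characteristic $3$. See Corollary \ref{exponent}.

The reduction to a problem about centralizers of semisimple elements is that of \cite{LMT}, and we depend on their theorem that no unipotent character has larger degree than the Steinberg character. Products over irreducible polynomials of the kind that arise were bounded in \cite{LMT} and, in connection with centralizer orders, in \cite{FG}. The factor $e^{\gamma}$ has the same origin as in Mertens' theorem for function fields \cite{Ro}. Three further steps lead to an asymptotic formula. We solve the resulting packing problem with an error tending to $0$ uniformly in $q$. We show that a vanishing fraction of the dimension suffices to make a character restrict irreducibly to the simple group. Finally we work out the exact contribution of the eigenvalues $\pm 1$, where disconnected centralizers affect the constant.

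Section \ref{sec:prelim} contains the arguments common to all of the families. The linear and unitary groups, the symplectic groups and the orthogonal groups are then taken in turn, and the last section deals with modular representations.

\section{Polynomials and centralizers} \label{sec:prelim}

Implied constants are absolute unless we say otherwise. The condition $|S| \rightarrow \infty$ is the same as $N+q \rightarrow \infty$.

\subsection{Counting polynomials}

We begin with two elementary lemmas.

\begin{lem} \label{count} For all $d \geq 1$, we have $Q^d-4Q^{d/2} \leq w d \, n_d \leq Q^d$.
\end{lem}

\begin{proof} The number $wd\,n_d$ counts the roots of the members of $\mathcal{P}$ of degree $d$, and these roots lie in $F_{Q^d}$. At most $2Q^{d/2}$ elements of this field are zero or have degree less than $d$ over $F_Q$. If $\alpha$ has degree $d$ and its minimal polynomial satisfies $\phi=\phi^*$, then either $\alpha=\pm 1$, or $Q^{d/2}$ is a power of $q$ and $\alpha^{Q^{d/2}+1}=1$. This excludes at most $2Q^{d/2}$ further elements.
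\end{proof}

\begin{lem} \label{Lfacts} Let $x \geq y \geq 1$.
\begin{enumerate}
\item If $D=\lfloor \log_Q x \rfloor$, then $0 \leq L(x)-\sum_{d=1}^D 1/d \leq 2/(D+1)$.
\item $\min(1,x/Q) \leq L(x) \leq 2x/Q$.
\item $0 \leq L(x)-L(y) \leq 2 \log(x/y)$.
\end{enumerate}
\end{lem}

\begin{proof} The first part holds because $\sum_{d>D} xQ^{-d} \leq 2$, and the second is clear from the definition. The function $L$ is continuous and piecewise linear, and its slope at $x$ is $\sum_{d>D} Q^{-d}/d \leq 2/x$. This gives the third part.
\end{proof}

For $y \geq 2$ and $m \geq 0$ we have
\begin{equation} \label{tail} 0 \leq \log A_m(y)-\log A(y) \leq 4y^{-m-1}. \end{equation}
Put $a_d=-\log A(Q^d)$. Then $a_d \leq 4Q^{-d}$ and $a_d=Q^{-d}+O(Q^{-2d})$. By Lemma \ref{count}, the $d$th term of the series
\[ \log \kappa=\sum_{d \geq 1} \left( n_d a_d-\frac{1}{wd} \right) \]
is $O(Q^{-d/2})$. So the series converges and $\log \kappa=O(Q^{-1/2})$.

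\medskip

{\it Remark:} Corollary \ref{cormain} is now a consequence of Theorem \ref{main}. Indeed $\log(c\kappa)=O(q^{-1/2})$, so its first two parts follow from part 1 of Lemma \ref{Lfacts}. Each of the two conditions in its third part forces $q \rightarrow \infty$, and they are then equivalent by part 2 of Lemma \ref{Lfacts}.

\medskip

Next comes the packing problem. Write $d_{\phi}$ for the degree of $\phi \in \mathcal{P}$. For $x \geq 1$, let $M(x)$ be the largest value of
\[ -\sum_{\phi \in \mathcal{P}} \log A_{m_{\phi}}(Q^{d_{\phi}}), \]
where the $m_{\phi}$ are non-negative integers whose {\it size} $\sum_{\phi} w d_{\phi} m_{\phi}$ is at most $x$.

\begin{thm} \label{packing} As $Q+x \rightarrow \infty$, we have $M(x)=L(x)/w+\log \kappa+o(1)$.
\end{thm}

\begin{proof} At most $\min(n_d,x/(wd))$ members of degree $d$ can have $m_{\phi}>0$, and each contributes at most $a_d$. Thus
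\[ M(x) \leq U(x):=\sum_{d \geq 1} \min\left(n_d,\frac{x}{wd}\right) a_d. \]
Compare the series $U(x)$ and $L(x)/w+\log \kappa$ term by term. The $d$th terms are equal if $Q^d \leq x$, and by Lemma \ref{count} they always differ by $O(Q^{-d/2})$. Hence
\[ U(x)=L(x)/w+\log \kappa+O(\max(x,Q)^{-1/2}). \]

It remains to show that $U(x)-M(x) \rightarrow 0$. Put $D=\lfloor \log_Q x \rfloor-2$. Since $\max(D,Q) \rightarrow \infty$, it is enough to show that this difference is $O(1/D)$ when $D \geq 1$, and that it is always $O(1/Q)$.

For the first estimate, take $m_{\phi}=\lfloor D/d_{\phi} \rfloor$. Since $\lfloor D/d \rfloor \leq D-d+1$ for $d \leq D$, the size is at most
\[ \sum_{d=1}^D (D-d+1) Q^d \leq 4Q^D \leq x. \]
We have $d \lfloor D/d \rfloor \geq D/2$ for $d \leq D$. So by \eqref{tail}, the contribution of the degrees $d \leq D$ falls short of the corresponding part of $U(x)$ by at most
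\[ \sum_{d=1}^D 4 n_d Q^{-d} Q^{-d \lfloor D/d \rfloor} \leq 4DQ^{-D/2}. \]
As $x<Q^{D+3}$, the rest of $U(x)$ is at most $(4/D) \sum_{d>D} \min(1,xQ^{-d}) \leq 16/D$. Both quantities are $O(1/D)$.

For the second estimate, list $\mathcal{P}$ in order of increasing degree. Take $m_{\phi}=1$ on the longest initial segment of size at most $x$, and $m_{\phi}=0$ elsewhere. Let $f$ be the degree of the first member omitted. The members of degree less than $f$ have total size at most $2Q^{f-1}$. Consequently $x<2Q^f$, and at least $x/(wf)-3Q^{f-1}$ members of degree $f$ are used. By \eqref{tail},
\[ U(x)-M(x) \leq \sum_{d \leq f} 4n_d Q^{-2d}+3Q^{f-1}a_f+\sum_{d>f} x a_d=O(1/Q), \]
as required.
\end{proof}

From now on we write
\[ B=\kappa \exp(L(N)/w). \]

\subsection{Character degrees}

The group $S$ is a quotient of a normal subgroup of the group $G$ in the following table, and $|S|_p=|G|_p$. In particular $b(S) \leq b(G)$ and $b_{\ell}(S) \leq b_{\ell}(G)$. The last column gives the dual group $H$ of $G$.

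\medskip

\begin{center}
\begin{tabular}{lll}
$S$ & $G$ & $H$ \\ \hline
$PSL(N,q)$ & $GL(N,q)$ & $GL(N,q)$ \\
$PSU(N,q)$ & $GU(N,q)$ & $GU(N,q)$ \\
$PSp(2n,q)$, $q$ odd & $Sp(2n,q)$ & $SO(2n+1,q)$ \\
$Sp(2n,q)$, $q$ even & $SO(2n+1,q)$ & $Sp(2n,q)$ \\
$\Omega(2n+1,q)$, $q$ odd & $SO(2n+1,q)$ & $Sp(2n,q)$ \\
$P\Omega^{\pm}(2n,q)$ & $SO^{\pm}(2n,q)$ & $SO^{\pm}(2n,q)$
\end{tabular}
\end{center}

\medskip

In every characteristic, $SO$ refers to the identity component of the orthogonal group. We let $V$ be the natural module for $H$, so that $|\dim V-N| \leq 1$. A centralizer is called connected if the centralizer in the algebraic group is connected.

If $K$ is the group of $F_q$-points of a connected reductive group of dimension $\delta$, put $\theta(K)=|K|/q^{\delta}$. This is multiplicative on direct products, and is unchanged by isogeny and by duality. The order formulas give
\begin{gather*}
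\theta(GL(m,q^d))=A_m(q^d), \qquad \theta(GU(m,q^d))=A_m(-q^d), \\
\theta(Sp(2m,q))=\theta(SO(2m+1,q))=A_m(q^2), \\
\theta(SO^{\pm}(2m,q))=(1 \mp q^{-m}) A_{m-1}(q^2) \quad (m \geq 1).
\end{gather*}
Pairing consecutive factors shows that $A_m(-y) \geq 1$ for $y \geq 2$. Also, as $|S| \rightarrow \infty$,
\begin{equation} \label{thetaH} \theta(H) \sim \begin{cases} A(q) & \text{if $S$ is linear,} \\ A(-q) & \text{if $S$ is unitary,} \\ A(q^2) & \text{otherwise.} \end{cases} \end{equation}

For a unipotent character $\psi$ of $K$, define
\[ \omega(\psi)=\frac{\psi(1)}{|K|_p \, \theta(K)}. \]
The next result is \cite[Theorem 1.2]{LMT}. It is stated there for simple algebraic groups, and extends to reductive groups because unipotent degrees are products of unipotent degrees of the simple factors.

\begin{thm} \label{steinberg} Every unipotent character $\psi$ of $K$ has $\psi(1) \leq |K|_p$. Equivalently, $\omega(\psi) \leq 1/\theta(K)$.
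\end{thm}

Let $s \in H$ be semisimple, let $C=C_H(s)$, and let $C^{\circ}$ be the group of rational points of the connected centralizer. Let $m_{\phi}$ be the multiplicity of $\phi \in \mathcal{P}$ in the characteristic polynomial of $s$. The size of $(m_{\phi})$ is at most $N$, and the primary decomposition of $V$ gives
\begin{equation} \label{cent} C^{\circ}=K \times \prod_{\phi \in \mathcal{P}} GL(m_{\phi},Q^{d_{\phi}}) \times (\text{general unitary groups}). \end{equation}
Here $K=1$ if $H$ is linear or unitary. Otherwise $K$ is the product of the symplectic or special orthogonal groups of the eigenspaces of $s$ for the eigenvalues $\pm 1$. The centralizer is connected unless $H$ is orthogonal, $q$ is odd, and both $1$ and $-1$ are eigenvalues. In that case $|C:C^{\circ}|=2$, and $C$ is generated by $C^{\circ}$ and an element which has determinant $-1$ on each of these eigenspaces and is trivial on their orthogonal complement.

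The irreducible characters of $G$ are partitioned into rational series $\mathcal{E}(G,s)$, indexed by the semisimple classes of $H$. Lusztig's Jordan decomposition (\cite{Lu}, see also \cite[13.23, 13.24]{DM}) is a bijection $\chi \mapsto \psi$ from $\mathcal{E}(G,s)$ to the set of irreducible characters of $C$ lying over unipotent characters of $C^{\circ}$, such that
\begin{equation} \label{jordan} \chi(1)=|H:C|_{p'} \, \psi(1). \end{equation}
The same statement holds for any finite reductive group and its dual.

\begin{lem} \label{upper} Let $\chi \in \mathcal{E}(G,s)$. There is a unipotent character $\psi_K$ of $K$ such that
\[ \frac{\chi(1)}{|S|_p} \leq \iota \, \omega(\psi_K) \, \theta(H) \prod_{\phi \in \mathcal{P}} \frac{1}{A_{m_{\phi}}(Q^{d_{\phi}})} \leq (1+o(1)) \, \iota \, \omega(\psi_K) \, \theta(H) B. \]
Here $\iota=1/2$ if $C \neq C^{\circ}$ and $\psi_K$ is invariant in $C$, and $\iota=1$ otherwise. The term $o(1)$ depends only on $S$, and tends to $0$ as $|S| \rightarrow \infty$.
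\end{lem}

\begin{proof} Let $\psi^{\circ}$ be a character of $C^{\circ}$ under $\psi$, and let $\psi_K$ be its factor on $K$. Then $\psi^{\circ}$ is invariant in $C$ exactly when $\psi_K$ is. So \eqref{jordan} gives $\chi(1)=\iota \, |H:C^{\circ}|_{p'} \psi^{\circ}(1)$.

A connected reductive group $X$ of rank $r$ satisfies $|X|_{p'}=q^r |X|_p \theta(X)$. Since $H$ and $C^{\circ}$ have the same rank, we obtain
\[ \chi(1)/|S|_p=\iota \, \theta(H) \, \omega(\psi^{\circ}). \]
Apply Theorem \ref{steinberg} to the factors of \eqref{cent} other than $K$, recalling that $\theta \geq 1$ for the unitary ones. This proves the first inequality. The product over $\mathcal{P}$ is at most $\exp(M(N))$, so the second follows from Theorem \ref{packing}.
\end{proof}

\subsection{Passing to the simple group}

For lower bounds we need characters of $S$ itself. They will come from semisimple elements with two long blocks, which have almost no effect on the degree.

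The groups $GL(m,q)$ and $GU(m,q)$ contain a cyclic maximal torus of order $q^m-\epsilon^m$, where $\epsilon=1$ and $\epsilon=-1$ respectively. Its elements correspond to the roots of unity $\alpha$ of order dividing $q^m-\epsilon^m$, and have eigenvalues $\alpha^{(\epsilon q)^i}$ for $0 \leq i<m$. Similarly, for $\eta=\pm 1$ the groups $Sp(2m,q)$ and $SO^{\eta}(2m,q)$ contain a cyclic maximal torus of order $q^m-\eta$, whose elements have eigenvalues $\alpha^{\pm q^i}$ for $0 \leq i<m$. We call any of these a {\it block torus} of rank $m$.

\begin{lem} \label{generic} Let $T$ be a block torus of rank $m$, where $m$ exceeds a suitable absolute constant. Let $1 \leq k \leq q^6m^2$, and let $E$ be a set of at most $m^3$ elements of $\overline{F_q}$. Then any subset of $T$ with at least $|T|/(q+1)$ elements contains an element $t$ such that the eigenvalues of $t^k$ are simple and lie outside $E$.
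\end{lem}

\begin{proof} Suppose that $t^k$ has a repeated eigenvalue. Then $\alpha^{kq^j}=\alpha^{\pm k}$ for some $0 \leq j<m$, with the minus sign if $j=0$. Since $\alpha^{q^m}=\alpha^{\pm 1}$, we can replace $j$ by $m-j$, and so may assume that $j \leq m/2$. The number of such $\alpha$ is at most
\[ 2k+\sum_{1 \leq j \leq m/2} \left( k(q^j-1)+k(q^j+1) \right) \leq 4kq^{m/2}. \]
Each of the at most $2m$ eigenvalues of $t$ determines $\alpha$, so there are at most $2mk|E|$ elements $t$ for which $t^k$ has an eigenvalue in $E$. In all we exclude at most $q^6m^2(4q^{m/2}+2m^4)$ elements. For large $m$ this is less than $(q^m-1)/(q+1)$ for every $q \geq 2$.
\end{proof}

Let $G_{ad}$ be the group of adjoint type with socle $S$. Its dual $\tilde{H}$ is the simply connected group of the same type as $H$, and there is a natural map $\pi:\tilde{H} \rightarrow H$. The image of $\pi$ is the kernel of the determinant in the linear and unitary cases, is the kernel of the spinor norm if $H$ is orthogonal and $q$ is odd, and is $H$ otherwise. By Lang's theorem, the determinant or spinor norm of a classical group takes all of its values on each maximal torus.

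In the next lemma, $\perp$ means a direct sum in the linear case.

\begin{lem} \label{complete} Let $N$ exceed a suitable absolute constant, and let $\ell \neq p$ be a prime. Suppose that $V=V_0 \perp V_1$, where $\dim V_1 \geq \sqrt{N}$ and $\dim V_1$ is even if $H$ is orthogonal. Let $s_0$ be a semisimple $\ell'$-element of the general linear, general unitary, symplectic or special orthogonal group of $V_0$, with connected centralizer $C_0$. Then there is a semisimple $\ell'$-element $s \in \tilde{H}$ with the following properties.
\begin{enumerate}
\item The centralizer of $\pi(s)$ in $H$ is connected, and equals $C_0 \times T_1 \times T_2$, where $T_1$ and $T_2$ are block tori of rank at least $\sqrt{N}/6$.
\item Every character in $\mathcal{E}(G_{ad},s)$ restricts irreducibly to $S$.
\end{enumerate}
\end{lem}

\begin{proof} Let $m$ be the rank of the classical group of $V_1$, so $m \geq \sqrt{N}/2$. Let $e$ be the order of $q^2$ modulo $\ell$. Write $m=m_1+m_2$, with $m_1$ within $1$ of $\lfloor m/2 \rfloor$. There are three choices for $m_1$, so if $e \geq 3$ we can arrange that $e$ divides neither $m_1$ nor $m_2$. Split $V_1$ into two summands carrying block tori $T_1$ and $T_2$ of ranks $m_1$ and $m_2$.

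The order of $T_i$ divides $q^{2m_i}-1$. Its $\ell$-part is therefore $1$ if $e \geq 3$, and is at most $(q^{2e}-1)_{\ell} \, m_i \leq q^4m_i$ if $e \leq 2$. Let $k$ be the number of scalars in $H$ multiplied by $\max(|T_1|_{\ell},|T_2|_{\ell})$. For large $N$, each $m_i$ is at least $\sqrt{N}/6$ and satisfies $k \leq q^6m_i^2$ and $\dim V \leq m_i^3$.

By Lemma \ref{generic}, there is $t_1 \in T_1$ such that the eigenvalues of $t_1^k$ are simple and are not eigenvalues of $s_0^k$. The elements $t_2 \in T_2$ with $s_0 \oplus t_1 \oplus t_2 \in \pi(\tilde{H})$ form a coset of a subgroup of index at most $q+1$. By Lemma \ref{generic} again, we can choose $t_2$ in this coset so that the eigenvalues of $t_2^k$ are simple and are not eigenvalues of $s_0^k$ or $t_1^k$. Take a semisimple preimage of $s_0 \oplus t_1 \oplus t_2$ in $\tilde{H}$, and let $s$ be its $\ell'$-part. Then $\pi(s)=s_0 \oplus t_1' \oplus t_2'$, where $t_i' \in T_i$ and $(t_i')^k=t_i^k$. In particular every eigenvalue of $\pi(s)$ on $V_1$ is a simple eigenvalue on $V$, and part 1 follows.

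The linear characters $\hat{z}$ of the abelian group $G_{ad}/S$ are indexed by the elements $z \in Z(\tilde{H})$, and multiplication by $\hat{z}$ maps $\mathcal{E}(G_{ad},s)$ to $\mathcal{E}(G_{ad},sz)$; see \cite[13.30]{DM}. The norm of the restriction of an irreducible character $\chi$ to $S$ is the number of $z$ with $\hat{z}\chi=\chi$. So for part 2 it suffices to show that if $s$ is conjugate to $sz$, then $z=1$.

Suppose that $s^g=sz$, and let $\alpha$ be an eigenvalue of $t_1'$. Then $\pi(z)\alpha$ is an eigenvalue of $\pi(s)$, and it has the same $k$th power as $\alpha$. Since $\alpha^k$ is a simple eigenvalue of $\pi(s)^k$, we get $\pi(z)=1$. Thus $\pi(g)$ centralizes $\pi(s)$. If $\pi$ is injective we are done. Otherwise $\pi$ comes from a central isogeny, which maps the centralizer of $s$ in the algebraic group onto the connected centralizer of $\pi(s)$. By part 1 the latter contains $\pi(g)$. Hence $g$ centralizes $s$, and $z=1$.
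\end{proof}

We can now give the counterpart of Lemma \ref{upper}.

\begin{lem} \label{lower} Let $K$ be one of the following groups, where $a=\lfloor \sqrt{N} \rfloor$:
\begin{enumerate}
\item $K=1$, if $H$ is linear or unitary;
\item $K=SO(2a+1,q)$, if $H=SO(2n+1,q)$;
\item $K=Sp(2a,q)$, if $H=Sp(2n,q)$ and $q$ is even;
\item $K=Sp(2a,q) \times Sp(2a,q)$, if $H=Sp(2n,q)$ and $q$ is odd;
\item $K=SO^+(2,q)$, if $H=SO^{\pm}(2n,q)$.
\end{enumerate}
Then as $|S| \rightarrow \infty$,
\[ b(S)/|S|_p \geq (1+o(1)) \, \theta(H) B/\theta(K). \]
\end{lem}

\begin{proof} Passing to a subsequence, we may assume that $N$ is bounded or tends to infinity. In the first case $q \rightarrow \infty$, the right hand side tends to $1$, and the Steinberg character gives the result.

So let $N \rightarrow \infty$, and put $x=N-7\sqrt{N}$. Choose multiplicities $m_{\phi}$ attaining $M(x)$, and a semisimple element with these multiplicities and no other eigenvalues. It acts on a space of dimension at most $x$, which is hyperbolic if there is a form. Add to it an element acting on the natural module for $K$, namely $1 \oplus (-1)$ in case 4 and the identity in the other cases. The result is an element $s_0$ with connected centralizer $C_0$, where $\theta(C_0)=\theta(K)\exp(-M(x))$. It acts on a space of dimension at most $N-3\sqrt{N}$, which we embed in $V$ as $V_0$. In the orthogonal cases $V_0$ has even codimension.

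Apply Lemma \ref{complete}, with $\ell$ any prime not dividing $|H|$. Let $\chi \in \mathcal{E}(G_{ad},s)$ correspond to the Steinberg character of $C_{\tilde{H}}(s)$. Then $\chi$ is irreducible on $S$. The ratio $\theta(\tilde{H})/\theta(C_{\tilde{H}}(s))$ can be computed in $H$, since isogenies and central tori do not affect it. So by \eqref{jordan},
\[ \frac{\chi(1)}{|S|_p}=\frac{\theta(H)}{\theta(C_0)\theta(T_1)\theta(T_2)} \sim \frac{\theta(H)}{\theta(K)} \exp(M(x)). \]
Finally $\exp(M(x)) \sim B$, by Theorem \ref{packing} and part 3 of Lemma \ref{Lfacts}.
\end{proof}

\section{$PSL(N,q)$ and $PSU(N,q)$}

For the linear groups, a generating function evaluates $\kappa$ exactly.

\begin{lem} \label{kappa} If $S$ is linear, then $\kappa=1$.
\end{lem}

\begin{proof} Counting monic polynomials with nonzero constant term gives the classical identity
\begin{equation} \label{euler} \prod_{d \geq 1}(1-u^d)^{-n_d}=\frac{1-u}{1-qu} \qquad (0 \leq u<1/q). \end{equation}
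Therefore
\[ \sum_{d \geq 1} \left( -n_d \log(1-u^d)-\frac{(qu)^d}{d} \right)=\log(1-u). \]
By Lemma \ref{count}, the $d$th term is $O(q^{-d/2})$ uniformly for $0 \leq u \leq 1/q$, so this identity also holds at $u=1/q$.

Now write $A(q^d)=\prod_i (1-q^{-id})$ in the definition of $\kappa$. We have just shown that the factors with $i=1$, together with the exponentials, contribute $1-1/q$. By \eqref{euler} with $u=q^{-i}$, the others contribute
\[ \prod_{i \geq 2} \frac{1-q^{-i}}{1-q^{1-i}}=\frac{1}{1-1/q}. \qedhere \]
\end{proof}

\begin{thm} \label{linear} Let $|S| \rightarrow \infty$.
\begin{enumerate}
\item If $S=PSL(N,q)$, then $b(S) \sim A(q) \exp(L(N)) \, |S|_p$.
\item If $S=PSU(N,q)$, then $b(S) \sim A(-q) B \, |S|_p$.
\end{enumerate}
\end{thm}

\begin{proof} All centralizers are connected and $K=1$. So Lemmas \ref{upper} and \ref{lower} give $b(S)/|S|_p \sim \theta(H)B$. Now use \eqref{thetaH} and Lemma \ref{kappa}.
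\end{proof}

{\it Remark:} The upper bound was proved for $G$, so the same formulas hold for $b(GL(N,q))$ and $b(GU(N,q))$. For example, $b(GL(N,2))$ is asymptotic to $(0.514\ldots) \, 2^{N(N-1)/2} \log_2 N$.

\section{Symplectic groups}

The answer has the same form in odd and even characteristic, but for different reasons.

\subsection{Odd characteristic}

Here $H=SO(2n+1,q)$, and the $-1$ eigenspace of a semisimple element contributes an even dimensional orthogonal group to the centralizer. The following lemma, valid for all $q$, controls this factor.

\begin{lem} \label{evenorth} Let $\psi$ be a unipotent character of $SO^{\pm}(2m,q)$, where $m \geq 1$.
\begin{enumerate}
\item $\omega(\psi) \leq (1-1/q)^{-1}$.
\item If $\psi$ is not invariant in $O^{\pm}(2m,q)$, then $\omega(\psi)<1$.
\end{enumerate}
\end{lem}

\begin{proof} For part 1, by Theorem \ref{steinberg} we need $\theta(SO^{\pm}(2m,q)) \geq 1-1/q$. This is clear for $m=1$. For $m \geq 2$, the left hand side is at least
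\[ (1-q^{-2})A(q^2) \geq (1-q^{-2})\left(1-\frac{1}{q^2-1}\right)=1-\frac{2}{q^2} \geq 1-\frac{1}{q}. \]

The only unipotent characters moved by the full orthogonal group are those labeled by degenerate symbols, that is, symbols with two equal rows. This is due to Lusztig; see \cite[Theorem 2.5]{Ma}. (For $SO^+(4,q)$ they are the two characters of degree $q$.) They occur only in $SO^+(4k,q)$, and the common row is a set of $\beta$-numbers for a partition $\lambda$ of $k$. Let $\rho_{\lambda}$ be the unipotent character of $GL(k,q^2)$ with these $\beta$-numbers. On setting the two rows equal in the degree formula for type $D$ in \cite[13.8]{Ca}, and comparing with the formula there for type $A$, one obtains
\[ \psi(1)=q^k \, |SO^+(4k,q)|_{p'} \left( \frac{\rho_{\lambda}(1)}{|GL(k,q^2)|_{p'}} \right)^2. \]
As groups over $F_q$, both $SO^+(4k,q)$ and $GL(k,q^2)$ have rank $2k$. So this says that $\omega(\psi)=q^{-k}\omega(\rho_{\lambda})^2$. By Theorem \ref{steinberg},
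\[ \omega(\psi) \leq \frac{1}{q^k A_k(q^2)^2} \leq \left( \frac{1}{q(1-q^{-2})^2} \right)^k \leq \left( \frac{8}{9} \right)^k<1. \qedhere \]
\end{proof}

\begin{thm} \label{spodd} Let $S=PSp(N,q)$ with $q$ odd. Then $b(S) \sim B \, |S|_p$ as $|S| \rightarrow \infty$.
\end{thm}

\begin{proof} In Lemma \ref{upper} we have $K=SO(2m_1+1,q) \times SO^{\pm}(2m_2,q)$, and accordingly $\psi_K=\psi_1 \otimes \psi_2$. By Theorem \ref{steinberg}, $\omega(\psi_1) \leq 1/A(q^2)$.

We claim that $\iota \, \omega(\psi_2) \leq 1$. This is trivial if $m_2=0$. Otherwise the centralizer is disconnected. It induces inner automorphisms on the first factor of $K$, so it fixes $\psi_1$. If it also fixes $\psi_2$, then $\iota=1/2$ and the claim follows from part 1 of Lemma \ref{evenorth}. If not, the claim follows from part 2.

Lemma \ref{upper} and \eqref{thetaH} now give $b(S)/|S|_p \leq (1+o(1))B$. Case 2 of Lemma \ref{lower} gives the reverse inequality, since there $\theta(K) \sim A(q^2)$.
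\end{proof}

\subsection{Even characteristic}

\begin{thm} \label{speven} Let $S=Sp(N,q)$ with $q$ even. Then $b(S) \sim B \, |S|_p$ as $|S| \rightarrow \infty$.
\end{thm}

\begin{proof} Now $H$ is symplectic, centralizers are connected, and the group $K$ of Lemma \ref{upper} is a single symplectic group. Hence $\omega(\psi_K) \leq 1/A(q^2)$. The upper bound follows from Lemma \ref{upper} and \eqref{thetaH}, and the lower bound from case 3 of Lemma \ref{lower}.
\end{proof}

\section{Orthogonal groups}

\subsection{Odd dimension}

We may assume that $q$ is odd, since otherwise $S$ is isomorphic to a symplectic group.

\begin{thm} \label{oodd} Let $S=\Omega(N,q)$ with $N$ and $q$ odd. As $|S| \rightarrow \infty$,
\[ b(S) \sim \frac{B}{A(q^2)} \, |S|_p. \]
\end{thm}

\begin{proof} The group $H$ is symplectic, so centralizers are connected. The group $K$ of Lemma \ref{upper} is a product of two symplectic groups, either of which may be trivial. So $\omega(\psi_K) \leq 1/A(q^2)^2$, and the upper bound follows from \eqref{thetaH}. In case 4 of Lemma \ref{lower} we have $\theta(K) \sim A(q^2)^2$, which gives the lower bound.
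\end{proof}

\subsection{Even dimension}

In this case it is best for the eigenvalue $1$ to have multiplicity exactly two.

\begin{thm} \label{oeven} Let $S=P\Omega^{\pm}(N,q)$ with $N$ even. As $|S| \rightarrow \infty$,
\[ b(S) \sim \frac{A(q^2)}{1-1/q} \, B \, |S|_p. \]
\end{thm}

\begin{proof} Since $\theta(SO^+(2,q))=1-1/q$, the lower bound is case 5 of Lemma \ref{lower}. For the upper bound, we check that $\iota \, \omega(\psi_K) \leq (1-1/q)^{-1}$ in Lemma \ref{upper}.

If the centralizer is connected, as it always is for even $q$, then $K$ has at most one factor. Part 1 of Lemma \ref{evenorth} then applies. Otherwise $K$ is a product of two even dimensional special orthogonal groups, and $\psi_K=\psi_1 \otimes \psi_2$. If $\psi_K$ is invariant in the centralizer, then
\[ \iota \, \omega(\psi_K) \leq \frac{1}{2(1-1/q)^2} \leq \frac{1}{1-1/q}. \]
If it is not, apply part 2 of Lemma \ref{evenorth} to a factor $\psi_i$ which is moved, and part 1 to the other factor.
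\end{proof}

Theorem \ref{main} is now proved.

\section{Modular representations}

Fix a prime $\ell \neq p$. We write $R_T(\xi)$ for the Deligne-Lusztig character attached to a maximal torus $T$ and a linear character $\xi$ of $T$. The next lemma is standard in the block theory of finite reductive groups (see \cite{BM} and \cite[Chapter 9]{CE}), and we include a proof for the reader's convenience.

\begin{lem} \label{blocks} Let $X$ be a finite reductive group in characteristic $p$.
\begin{enumerate}
\item Every irreducible $\ell$-Brauer character of $X$ is a constituent of the reduction of a character in $\mathcal{E}(X,s)$, for some semisimple $\ell'$-element $s$ of the dual group.
\item If $\xi$ has order prime to $\ell$ and $\chi=\pm R_T(\xi)$ is an irreducible character, then $\chi$ remains irreducible modulo $\ell$.
\end{enumerate}
\end{lem}

\begin{proof} The character formula \cite[7.2.8]{Ca} expresses $R_T(\xi)(g)$ as a linear combination, with coefficients independent of $\xi$, of the values of $\xi$ at the conjugates in $T$ of the semisimple part of $g$. Let $\lambda$ run over the linear characters of $T$ of $\ell$-power order. It follows that the $R_T(\xi\lambda)$ all agree on $\ell$-regular elements, and that their sum vanishes on $\ell$-singular elements.

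For part 1, let $\Psi$ be the projective indecomposable character attached to the given Brauer character. The regular character of $X$ is a linear combination of Deligne-Lusztig characters \cite[Section 7.5]{Ca}, so $\langle \Psi,R_T(\xi) \rangle \neq 0$ for some $T$ and $\xi$. Since $\Psi$ vanishes on $\ell$-singular elements, we may replace $\xi$ by its $\ell'$-part. Then $\Psi$ has a constituent in the series of an $\ell'$-element, and Brauer reciprocity gives the result.

For part 2, the irreducibility of $\chi$ means that $\xi$ is in general position. An element of the relative Weyl group of $T$ which takes $\xi\lambda$ to $\xi\lambda'$ must fix $\xi$. So by the orthogonality relations \cite[7.3.4]{Ca}, the $\chi_{\lambda}=\pm R_T(\xi\lambda)$ are $|T|_{\ell}$ distinct irreducible characters. In the sum of their central idempotents, the coefficient of $g$ is zero if $g$ is $\ell$-singular, and otherwise is
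\[ \frac{\chi(1) |T|_{\ell}}{|X|} \, \chi(g^{-1}). \]
This is $\ell$-integral, because $\chi(1)=|X:T|_{p'}$. Hence the $\chi_{\lambda}$ form a union of blocks \cite[Theorem 3.9]{Na}. An irreducible Brauer character in a block is an integral combination of the reductions of the ordinary characters in that block. So each constituent of the reduction of $\chi$ is an integer multiple of this reduction, which is therefore irreducible.
\end{proof}

\begin{proof} (Of Theorem \ref{modular}) Let $n_d'$ be the number of members of $\mathcal{P}$ of degree $d$ whose roots have order prime to $\ell$. The group $F_{Q^d}^{\times}$ has $(Q^d-1)/(Q^d-1)_{\ell}$ elements of order prime to $\ell$. By Lemma \ref{count}, this number exceeds $wd \, n_d'$ by at most $4Q^{d/2}$. Thus each of $n_d'a_d$ and $-n_d' \log(1-Q^{-d})$ equals
\begin{equation} \label{ellcount} \frac{1}{wd \, (Q^d-1)_{\ell}}+O(Q^{-d/2}). \end{equation}
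Let $\Sigma$ be the sum of the main terms in \eqref{ellcount} over $1 \leq d \leq \log_Q N$. We must show that $\log(b_{\ell}(S)/|S|_p)=\Sigma+O(1)$.

By part 1 of Lemma \ref{blocks}, $b_{\ell}(S) \leq \chi(1)$ for some $\chi \in \mathcal{E}(G,s)$ with $s$ an $\ell'$-element. Apply the first inequality of Lemma \ref{upper}. The factors $\theta(H)$ and $\omega(\psi_K) \leq 1/\theta(K)$ are bounded, and at most $\min(n_d',N)$ members of degree $d$ occur in the characteristic polynomial of $s$. Therefore
\[ \log \frac{b_{\ell}(S)}{|S|_p} \leq \sum_{d \leq \log_Q N} n_d' a_d+\sum_{d>\log_Q N} N a_d+O(1)=\Sigma+O(1). \]

For the reverse inequality, take the members of $\mathcal{P}$ of degree at most $\log_Q N-3$ whose roots have order prime to $\ell$. Let $s_0$ be a semisimple element in which each of them has multiplicity one. If $H=SO(2n+1,q)$, we also let $1$ be a simple eigenvalue of $s_0$. There are no other eigenvalues. Then $s_0$ is an $\ell'$-element acting on a space of dimension at most $N/4+1$. Its centralizer $C_0$ is a torus, and by \eqref{ellcount} we have $-\log \theta(C_0)=\Sigma+O(1)$.

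Let $s$ be the element supplied by Lemma \ref{complete}. Its centralizer is a torus, so $\mathcal{E}(G_{ad},s)$ consists of one character $\chi=\pm R_T(\xi)$, where $\xi$ has order prime to $\ell$. By \eqref{jordan},
\[ \log \frac{\chi(1)}{|S|_p}=\log \frac{\theta(H)}{\theta(C_0)\theta(T_1)\theta(T_2)}=\Sigma+O(1). \]
Let $G_{sc}$ be the simply connected group of the same type as $G_{ad}$. Its image in $G_{ad}$ is $S$, so the pullback of $\chi$ to $G_{sc}$ is irreducible by part 2 of Lemma \ref{complete}. Up to sign, this pullback is the Deligne-Lusztig character attached to the pullback of $\xi$ \cite[13.22]{DM}. By part 2 of Lemma \ref{blocks} it remains irreducible modulo $\ell$. Hence $b_{\ell}(S) \geq \chi(1)$.
\end{proof}

We finish by evaluating the sum in Theorem \ref{modular} when $q$ and $\ell$ are fixed.

\begin{cor} \label{exponent} Fix $q$ and a prime $\ell \neq p$. Then $b_{\ell}(S)/|S|_p$ lies between two positive constants, depending on $q$ and $\ell$, times $(\log N)^{\sigma/w}$. The exponent $\sigma$ is as follows.
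\begin{enumerate}
\item If $\ell$ is odd and $e$ is the order of $Q$ modulo $\ell$, then
\[ \sigma=1-\frac{1}{e}+\frac{\ell}{e(\ell+1)(Q^e-1)_{\ell}}. \]
\item If $\ell=2$, then
\[ \sigma=\frac{1}{2(Q-1)_2}+\frac{1}{3(Q^2-1)_2}. \]
\end{enumerate}
\end{cor}

\begin{proof} In this proof the implied constants may depend on $q$ and $\ell$. By Theorem \ref{modular}, it is enough to show that
\[ \sum_{d \leq D} \frac{1}{d \, (Q^d-1)_{\ell}}=\sigma \log D+O(1). \]
Sorting the integers $j$ by their $\ell$-parts gives
\begin{equation} \label{harm} \sum_{j \leq J} \frac{1}{j \cdot j_{\ell}}=\sum_{i \geq 0} \frac{(1-1/\ell)\log J+O(i+1)}{\ell^{2i}}=\frac{\ell}{\ell+1} \log J+O(1). \end{equation}
If $\ell$ is odd, then $(Q^d-1)_{\ell}=1$ when $e$ does not divide $d$, while $(Q^{ej}-1)_{\ell}=(Q^e-1)_{\ell} \, j_{\ell}$. If $\ell=2$, then $(Q^d-1)_2=(Q-1)_2$ when $d$ is odd, while $(Q^{2j}-1)_2=(Q^2-1)_2 \, j_2$. In both cases the result follows from \eqref{harm}.
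\end{proof}

{\it Remark:} In all cases $0<\sigma<1$. So for fixed $q$ and $\ell$, both $b_{\ell}(S)/|S|_p$ and $b(S)/b_{\ell}(S)$ tend to infinity with $N$.

\begin{thebibliography}{AAA}

\bibitem{BM} Brou\'e, M. and Michel, J., Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini, {\it J. Reine Angew. Math.} {\bf 395} (1989), 56--67.

\bibitem{CE} Cabanes, M. and Enguehard, M., Representation theory of finite reductive groups, Cambridge University Press, 2004.

\bibitem{Ca} Carter, R. W., Finite groups of Lie type: conjugacy classes and complex characters, Wiley, 1985.

\bibitem{DM} Digne, F. and Michel, J., Representations of finite groups of Lie type, First edition, Cambridge University Press, 1991.

\bibitem{FG} Fulman, J. and Guralnick, R., Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, {\it Trans. Amer. Math. Soc.} {\bf 364} (2012), 3023--3070.

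\bibitem{FNP} Fulman, J., Neumann, P. M. and Praeger, C. E., A generating function approach to the enumeration of matrices in classical groups over finite fields, {\it Mem. Amer. Math. Soc.} {\bf 176} (2005), no. 830.

\bibitem{LMT} Larsen, M., Malle, G. and Tiep, P. H., The largest irreducible representations of simple groups, {\it Proc. London Math. Soc.} {\bf 106} (2013), 65--96.

\bibitem{LS} Logan, B. F. and Shepp, L. A., A variational problem for random Young tableaux, {\it Adv. Math.} {\bf 26} (1977), 206--222.

\bibitem{Lu} Lusztig, G., On the representations of reductive groups with disconnected centre, {\it Ast\'erisque} {\bf 168} (1988), 157--166.

\bibitem{Ma} Malle, G., Extensions of unipotent characters and the inductive McKay condition, {\it J. Algebra} {\bf 320} (2008), 2963--2980.

\bibitem{Na} Navarro, G., Characters and blocks of finite groups, Cambridge University Press, 1998.

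\bibitem{Ro} Rosen, M., A generalization of Mertens' theorem, {\it J. Ramanujan Math. Soc.} {\bf 14} (1999), 1--19.

\bibitem{Se} Seitz, G. M., Cross-characteristic embeddings of finite groups of Lie type, {\it Proc. London Math. Soc.} {\bf 60} (1990), 166--200.

\bibitem{VK} Vershik, A. M. and Kerov, S. V., Asymptotic of the largest and the typical dimensions of irreducible representations of a symmetric group, {\it Funct. Anal. Appl.} {\bf 19} (1985), 21--31.

\end{thebibliography}
\end{document}
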